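\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\cT}{\mathcal{T}}

\title{Agnostically Learning Disjunctions Below the Fourth Root}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Disjunctions are easy to learn from clean labels, but much less is known when the labels are arbitrary. Since 2010, the best error guarantee in polynomial time has been about $n^{1/3}\cdot\OPT+\varepsilon$, where $\OPT$ is the error of the best disjunction on $n$ variables. We prove two results.
\begin{enumerate}
\item Error $O(n^{0.233})\cdot\OPT+\varepsilon$ is achievable in polynomial time under every distribution.
\item Under the Hypergraph Dense-vs-Random Conjecture, this is polynomially better than any efficient learner that outputs a disjunction, since such learners cannot go below the exponent $1/4$.
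\end{enumerate}
\end{abstract}

\section{Introduction}

We study distribution-free agnostic learning of disjunctions, which is the following task.

\textsc{Input:} A number $\varepsilon\in(0,1)$ and independent samples from an unknown distribution $\mathcal{D}$ on $\{0,1\}^n\times\{-1,+1\}$.

\textsc{Goal:} Output an efficiently computable hypothesis $g$ whose error $\err(g)=\Pr_{(x,y)\sim\mathcal{D}}[g(x)\ne y]$ is at most $\alpha\cdot\OPT+\varepsilon$, where $\OPT$ is the least error of a disjunction of literals.\\

We call $\alpha$ the \emph{ratio} of the learner. A learner is \emph{efficient} if it runs in time $poly(n,1/\varepsilon)$ and succeeds with probability $0.99$. It is \emph{proper} if $g$ is always a disjunction.

This is one of the original problems of agnostic learning~\cite{KSS}, and an efficient learner with ratio $1$ would PAC learn DNF formulas. Ratio $O(n)$ is easy. Peleg~\cite{Peleg} obtained $\tilde O(\sqrt n)$ through the \textsc{Red-Blue Set Cover} problem. Awasthi, Blum and Sheffet~\cite{ABS} brought the exponent arbitrarily close to $1/3$ and left open how far it can be lowered.

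The route through \textsc{Red-Blue Set Cover} has a limit. Chlamt\'a\v{c}, Makarychev and Vakilian~\cite{CMV} reached the exponent $1/3$ for that problem, and showed that no exponent below $1/4$ is possible under the Hypergraph Dense-vs-Random Conjecture of~\cite{CDM}. This leaves two questions.
\begin{enumerate}
\item Is there an efficient learner with an exponent below $1/3$?
\item Does the barrier at $1/4$ apply to all learners, or only to proper ones?
\end{enumerate}

\section{Our Results}

\subsection{A Better Ratio in Polynomial Time}

To our knowledge, the exponent $1/3$ of~\cite{ABS} is the best in the literature. More recently, Diakonikolas, Kane and Ren~\cite{DKR} achieved ratio $\alpha$ in time $2^{\tilde O(n^{1/3}\alpha^{-2/3})}poly(1/\varepsilon)$. For $\alpha\le n^{1/3}$ this bound is exponential in a power of $n$. We answer both questions with the following unconditional theorem.

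\begin{theorem}\label{t:main}
Let $c^*=(5-\sqrt{13})/6=0.2324\ldots$ For every constant $c>c^*$, there is an efficient agnostic learner for disjunctions with ratio $O(n^c)$.
\end{theorem}

Negating the labels gives the same result for conjunctions. The degree of the polynomial running time is large, and we do not claim that $c^*$ is optimal.

The proof adapts the approach of Manurangsi and Moshkovitz~\cite{MM} to projection games. They guess a piece of the optimum and propagate it to the neighbors of its neighbors, which yields short lists of candidates. They combine this with divide and conquer over neighborhoods, and balance the resulting bounds by a geometric mean. We carry out this plan in a graph that joins two variables when they often occur together. Here one can divide either the variables or the examples, and playing the two divisions against each other gives the exponent $1/4$. Lists of neighbors' neighbors then take us below it.

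Other ingredients also have precedents. Recursion on fewer variables, combined with boosting, is used in~\cite{ABS}. Lists defined by short walks are central to the log-density method~\cite{BCCFV}. That method gave an exponent of about $0.233$ for satisfiable \textsc{Label Cover}~\cite{CMMV}, although we know of no reduction that transfers the result to learning. Our boosting step is a standard one with bounded weights, in the spirit of~\cite{DW,Gav}.

\subsection{Proper versus Improper Learning}

Our hypothesis is a threshold of polynomial-size circuits. Combining Theorem~\ref{t:main} with the lower bound of~\cite{CMV} shows that the freedom to output something other than a disjunction is worth a polynomial factor.

\begin{corollary}\label{c:sep}
Assume the Hypergraph Dense-vs-Random Conjecture for randomized algorithms. For every $c\in(c^*,1/4)$, ratio $O(n^c)$ is achieved by an efficient learner, but by no efficient proper learner.
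\end{corollary}

\section{Conventions}

We add a variable for each negated literal and pad with dummy variables. We may therefore assume that the best disjunction is monotone and that $n$ exceeds any given constant. The following notation is used throughout.

\begin{itemize}
\item We fix $c\in(c^*,1/4)$, so that $3c^2-5c+1<0$. The constant $\delta>0$ is sufficiently small in terms of $c$, and $n$ is sufficiently large in terms of $\delta$. Put $\lambda=\lceil4\log_2n\rceil$ and $R(N)=n^\delta N^c$.

\item The \emph{tolerance} $\tau\le1$ is a power of two. A \emph{scale} is a power of two in $[\tau,1]$. A \emph{level} is one of the numbers $2^{-1},\dots,2^{-\lambda}$.

\item $\mu^+$ and $\mu^-$ are measures on $\{0,1\}^n$, and $\mu=\mu^++\mu^-$ has total mass at most $1$. They will be weightings of the positive and negative examples in a sample. A set $T$ is \emph{balanced} if $|\mu^+(T)-\mu^-(T)|\le\tau$. In that case
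\begin{equation}\label{e:bal}
\mu(T)\le2\mu^-(T)+\tau .
\end{equation}

\item A \emph{view} $P$ consists of a set $V_P\subseteq[n]$ of variables and a set $S_i\subseteq\{0,1\}^n$ for each $i\in V_P$. The \emph{frequency} of $i$ is $\mu(S_i)$. The view $P|_L$ keeps only the variables in $L$. The initial view $P_0$ has all $n$ variables and $S_i=\{x:x_i=1\}$.

\item For $K\subseteq[n]$, let $Z_{P,K}(x)$ be the number of $i\in K\cap V_P$ with $x\in S_i$. Define
\[
U_P(K)=\mu(\{x:Z_{P,K}(x)\ge1\}),\qquad
\Phi_P(K,t)=\int\min\{Z_{P,K},t\}\,d\mu^- .
\]
Thus $U_P(K)$ is the mass covered by $K$, and $\Phi_P(K,t)$ is at most $t$ times the negative mass covered by $K$. Neither quantity increases when $K$, the sets $S_i$ or the cap $t$ shrink.

\item The \emph{height} of a view with $N$ variables is the least $h\ge0$ with $N^{(1-\delta)^h}\le n^\delta$. It is bounded by a constant depending on $\delta$. If $h\ge1$, then $N>n^\delta$, and every view with at most $N^{1-\delta}$ variables has height less than $h$. Put $A_h=2\lambda^{7h}$ and $\eta_h=n^{h+1}\tau$.
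\end{itemize}

\section{Polynomial-time Agnostic Learning of Disjunctions}

This section proves Theorem~\ref{t:main}. We construct polynomially many subsets of the cube, called \emph{tests}. An unbalanced test lets a boosting algorithm make progress. If all tests are balanced, we show that every disjunction covering much mass also covers much negative mass.

Here is an informal outline for a perfectly regular instance. Every variable has frequency $p$, and every example contains $w=np$ variables. A set $K$ of $k$ variables covers constant mass, but covers negative mass only $1/R$. Join two variables if they occur together with mass about $\gamma p$. Let this graph have degree $\Delta$, and degree $D$ inside $K$. Four arguments limit $R$.

\begin{enumerate}
\item {\bf Divide the examples: $R\le w/(\gamma^2\Delta)$.} Among the examples containing a given variable, each of its neighbors has relative frequency $\gamma$, so the loss there is at most $1/\gamma$. Combining these subproblems loses a further $w/(\gamma\Delta)$.

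\item {\bf Divide the variables: $R\le k\Delta/D^2$.} Cover $K$ by $k/D$ neighborhoods. Since $K$ has density $D/\Delta$ in each, the loss in each is at most $\Delta/D$.

\item {\bf Count neighbors: $R\le\gamma D/(kp)$.} A negative example covered by $K$ contains $kpR$ variables of $K$ on average. This forces many edges inside $K$ for some $\gamma$.

\item {\bf Take neighbors' neighbors.} If the second bound is nearly tight, a covered negative example meets a large share of the $k/D$ neighborhoods. One more step in the graph then gives a list that contains much of $K$ and is much shorter than $n$.
\end{enumerate}

The geometric mean of the first three bounds, with the third counted twice, is $(n/(kp))^{1/4}=O(n^{1/4})$. To reach $c^*$ we recurse on the list from the fourth argument, and we also allow recursion inside the first two. The formal proof makes no regularity assumption.

\subsubsection{The Cleaning Procedure.}

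The procedure takes a view $P$ with $N$ variables and a scale $u$. It shrinks the sets $S_i$ and outputs at most $\lambda$ views on disjoint sets of variables, called \emph{classes}. The \emph{full} version is given below. The \emph{basic} version omits step~2.

Initially, the variables of frequency at most $n^2u$ are \emph{active}. For $p=n^2u,\ n^2u/2,\dots,n^2u/2^{\lambda-1}$ in turn, do the following.
\begin{enumerate}
\item Let $w=8\lambda Np/u$. Delete from the active sets every point that lies in more than $w$ of them.

\item Process the levels $\gamma$ one at a time, with these definitions, which always refer to the current sets.
\begin{itemize}
\item $G_\gamma$ is the graph on the active variables in which $i$ and $j$ are adjacent if $\mu(S_i\cap S_j)>\gamma p$. Loops are allowed. The neighborhood of $i$ is $\Gamma_\gamma(i)$, and $\Delta=\max_i|\Gamma_\gamma(i)|$.
\item For $x\in S_i$, the \emph{load} of $(i,x)$ is $|\{j\in\Gamma_\gamma(i):x\in S_j\}|$. Let $t$ be the largest load with $x$ in the support of $\mu$, or $0$ if there is none.
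\item $F=\min\{1/\gamma,R(\Delta)\}$ if $\Delta\le N^{1-\delta}$, and $F=1/\gamma$ otherwise.
\end{itemize}
While $t\ge1$ and $t\ge wF/R(N)$, perform the following \emph{round}. For each active $j$, record the \emph{local view} $P^j$, with variables $\Gamma_\gamma(j)$ and sets $S_i\cap S_j$. Then, simultaneously for all pairs $(i,x)$ of load more than $t/2$, delete $x$ from $S_i$.

\item Output the active variables of frequency more than $p/2$, with their current sets, as a class with parameters $(p,w)$. They cease to be active.
\end{enumerate}

Variables that are never output are discarded. During stage $p$, all active frequencies are at most $p$. Deletions never increase a load, so each round at least halves $t$. Hence there are at most $\lambda^3$ rounds in total.

For a class $Q$, we define $G_\gamma$ and $\Gamma_\gamma$ on $V_Q$ in the same way, using the sets of $Q$ and its parameter $p$.

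\begin{lemma}\label{l:regular}
In a class with parameters $(p,w)$, all frequencies lie in $(p/2,p]$, and each point lies in at most $w$ sets. After full cleaning, the maximum degree $\Delta$ of each graph $G_\gamma$ of the class satisfies
\begin{equation}\label{e:deg}
\Delta\le\frac{w}{\gamma^2N^c}
\qquad\text{and}\qquad
\Delta^{1-c}\le N^\delta\,\frac{w}{\gamma N^c}.
\end{equation}
\end{lemma}

\begin{proof}
The first sentence holds by construction. Later deletions only lower degrees, so it suffices to prove~\eqref{e:deg} at the moment the loop for $\gamma$ ends. For each active $i$,
\[
|\Gamma_\gamma(i)|\,\gamma p\le\sum_{j\in\Gamma_\gamma(i)}\mu(S_i\cap S_j)\le t\,\mu(S_i)\le tp .
\]
Hence $\gamma\Delta\le t$, and we may assume $t\ge1$. Since the loop has ended, $t<wF/R(N)$. The first bound follows from $F\le1/\gamma$.

If $\Delta\le N^{1-\delta}$, then $F\le R(\Delta)$, so $\gamma\Delta\le w(\Delta/N)^c$. Otherwise $\gamma\Delta\le t\le w\le N^\delta w(\Delta/N)^c$. The second bound follows in both cases.\qed
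\end{proof}

\subsubsection{The Tests.}

A \emph{list} of a class $Q$ is a set of one of the forms
\[
\Gamma_\gamma(i)
\qquad\text{or}\qquad
\{j\in V_Q:|\Gamma_{\gamma'}(j)\cap\Gamma_\gamma(i)|\ge t\},
\]
where $i\in V_Q$, $t\in[n]$, and $\gamma,\gamma'$ are levels.

The family $\cT(P)$ of tests is defined recursively. It contains the sets of $P$. If $P$ has $N$ variables and positive height, run full cleaning on $P$ at every scale, and add the sets of the following views:
\begin{enumerate}
\item every local view that is recorded;
\item every class $Q$ that is output;
\item $Q|_L$, for every such $Q$ and every list $L$ of $Q$;
\item every class output by basic cleaning of such a view $Q|_L$, at every scale.
\end{enumerate}
Finally, add $\cT(P')$ for each view $P'$ of the first or third kind that has at most $N^{1-\delta}$ variables.

The recursion has constant depth. So $\cT(P_0)$ can be computed in time polynomial in $n$, $\log(1/\tau)$ and the size of an explicit description of $\mu$. Each view arises from $P_0$ by $O(\lambda^3)$ intersections, restrictions and thresholds on counts. Once the graphs and thresholds are hard-wired, each test is decided on the whole cube by a circuit of size $n^{O(1)}$. This size bound does not depend on $\mu$ or $\tau$.

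\begin{proposition}\label{p:main}
Let $P$ be a view with $N$ variables and height $h$. If every test in $\cT(P)$ is balanced, then every $K\subseteq V_P$ satisfies
\[
U_P(K)\le A_h\bigl(\Phi_P(K,R(N))+\eta_h\bigr).
\]
\end{proposition}

We use induction on $h$. If $h=0$, then $Z_{P,K}\le N\le R(N)$, and~\eqref{e:bal} gives
\[
U_P(K)\le\sum_{i\in K}\mu(S_i)\le2\Phi_P(K,R(N))+n\tau .
\]
From here until the proposition is proved, assume that $h\ge1$, that the proposition holds for smaller heights, and that all tests in $\cT(P)$ are balanced. Fix $K\subseteq V_P$, and write $R=R(N)$ and $\Phi=\Phi_P(K,R)$.

\subsubsection{Divide the Examples.}

The local views show that cleaning destroys little of the mass covered by $K$.

\begin{lemma}\label{l:clean}
Suppose the variables of $K$ have frequency at most $n^2u$. The classes $Q$ output by full cleaning of $P$ at scale $u$ satisfy
\[
U_P(K)\le\sum_QU_Q(K)+\frac u4+2\lambda^3A_{h-1}(\Phi+\eta_h).
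\]
For basic cleaning, the inequality holds without the last term, for any view and any set of variables of frequency at most $n^2u$.
\end{lemma}

\begin{proof}
By Markov's inequality, each execution of step~1 deletes points of total mass at most $Np/w=u/(8\lambda)$. The variables still active at the end have frequency at most $u/n^2$, so together they cover mass at most $u/n$. These losses total at most $u/4$, which proves the statement for basic cleaning.

Now consider one round of step~2. We claim that every local view satisfies
\begin{equation}\label{e:local}
U_{P^j}(K)\le A_{h-1}\bigl(\Phi_{P^j}(K,F)+\eta_{h-1}\bigr).
\end{equation}
If $\Delta\le N^{1-\delta}$ and $F=R(\Delta)$, this follows from the induction hypothesis.

Otherwise $F=1/\gamma$. Let $J$ consist of $1/\gamma$ variables of $K\cap\Gamma_\gamma(j)$, or of all of them if there are fewer. In the first case,
\[
\sum_{i\in J}\mu(S_i\cap S_j)\ge p\ge\mu(S_j)\ge U_{P^j}(K).
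\]
In the second case, the same sum is at least $U_{P^j}(K)$ by the union bound. Since $|J|\le F$, inequality~\eqref{e:bal} bounds the sum by $2\Phi_{P^j}(K,F)+n\tau$. This proves~\eqref{e:local}.

A point $x$ in the support of $\mu$ lies in at most $w$ active sets, and all its loads are at most $t$. Since $wF\le tR$,
\[
\sum_j\min\{Z_{P^j,K}(x),F\}\le\min\{tZ_{P,K}(x),\,wF\}\le t\min\{Z_{P,K}(x),R\}.
\]
Summing~\eqref{e:local} over $j$ therefore gives $\sum_jU_{P^j}(K)\le A_{h-1}(t\Phi+\eta_h)$.

If the round deletes $x$ from $S_i$ for some $i\in K$, then $K$ covers $x$ in more than $t/2$ local views. As $t\ge1$, these points have total mass at most $2A_{h-1}(\Phi+\eta_h)$. Summing over the at most $\lambda^3$ rounds completes the proof.\qed
\end{proof}

\subsubsection{Divide the Variables.}

Suppose, toward a contradiction, that $U_P(K)>A_h(\Phi+\eta_h)$. We first pass to a part of $K$ whose members contribute evenly.

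Let $u$ be the scale with $u\le U_P(K)<2u$. Every variable of $K$ has frequency less than $2u$, and the last term in Lemma~\ref{l:clean} is at most $4u/\lambda^4$. So full cleaning at scale $u$ outputs a class $Q$ with $U_Q(K)\ge u/(2\lambda)$. Let $(p,w)$ be its parameters, and note that $p<4u$. From now on, $S_i$, $G_\gamma$, $\Gamma_\gamma$ and lists refer to $Q$.

Put $\theta=u/(2\lambda^2)$. Start with $K'=K\cap V_Q$, and repeatedly remove from $K'$ a nonempty subset $J$ with $U_Q(J)<\theta|J|/|K'|$. The fractions $|J|/|K'|$ sum to at most $1+\frac12+\dots+\frac1n\le\lambda$. Since $U_Q(K)\ge\lambda\theta$, the process stops at a nonempty set $K'$. Writing $k=|K'|$, we have
\begin{equation}\label{e:even}
U_Q(J)\ge\theta|J|/k\qquad\text{for all }J\subseteq K'.
\end{equation}
In particular, $p\ge\theta/k$. Define
\[
m=\frac{kp}{u},\qquad
\rho=\frac{\theta}{\lambda^3A_{h-1}k},\qquad
B=\{x:Z_{P,K}(x)\ge R\}.
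\]
These definitions and our supposition give
\begin{equation}\label{e:small}
R\,\mu^-(B)\le\Phi,\qquad
\Phi+\eta_h<\frac{2u}{A_h}=\frac{4k\rho}{\lambda^2},\qquad
\frac\theta k\ge32\tau,\qquad
m\ge\frac1{2\lambda^2}.
\end{equation}

Outside $B$ the cap in $\Phi$ has no effect, so $\sum_{i\in K'}\mu^-(S_i\setminus B)\le\Phi$. Hence
\[
K^\circ=\{i\in K':\mu^-(S_i\setminus B)\le\rho\}
\]
has at least $k/2$ elements. For $J\subseteq K^\circ$, let
\[
\Psi(J,t)=\int_B\min\{Z_{Q,J},t\}\,d\mu^- .
\]

\begin{lemma}\label{l:list}
Let $L$ be a list, and let $J\subseteq K^\circ\cap L$ be nonempty.
\begin{enumerate}
\item If $|L|\le N^{1-\delta}$, then $\Psi(J,R(|L|))\ge\rho|J|$.
\item $\Psi(J,|L|/|J|)\ge\rho|J|$.
\item $|J|\le N^\delta k\,(|L|/N)^c$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the definition of $K^\circ$, we have $\Psi(J,t)\ge\Phi_Q(J,t)-\rho|J|$. So for the first two parts it suffices to show $\Phi_Q(J,t)\ge2\rho|J|$ for the stated cap $t$.

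\emph{Part 1.} The induction hypothesis for $Q|_L$, together with~\eqref{e:even}, gives
\[
\Phi_Q(J,R(|L|))\ge\lambda^3\rho|J|-\eta_{h-1}.
\]
By~\eqref{e:small}, $\eta_{h-1}=\eta_h/n\le\rho$, and the bound follows.

\emph{Part 2.} Let $v$ be the scale with $v\le\theta|J|/k<2v$, and apply basic cleaning to $Q|_L$ at scale $v$. The variables of $J$ have frequency less than $2u\le n^2v$. Let $J^-$ consist of those members of $J$ that are discarded or that end with frequency at most $v/(4|J|)$. Lemma~\ref{l:clean} gives $U_Q(J^-)\le v/2$, so $|J^-|\le|J|/2$ by~\eqref{e:even}.

Thus some class, with parameters $(p',w')$, contains at least $|J|/(2\lambda)$ members of $J\setminus J^-$. For this class,
\[
p'>\frac v{4|J|}\ge4\tau,\qquad
w'=\frac{8\lambda|L|p'}v\ge\frac{|L|}{|J|}.
\]
By~\eqref{e:bal}, each set of the class has negative mass at least $p'/8$. Each point lies in at most $w'$ of these sets, and $\min\{Z,t\}\ge tZ/w'$ whenever $Z,t\le w'$. Therefore
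\[
\Phi_Q\Bigl(J,\frac{|L|}{|J|}\Bigr)
\ge\frac{|L|}{|J|\,w'}\cdot\frac{|J|}{2\lambda}\cdot\frac{p'}8
=\frac v{128\lambda^2}
\ge\frac{\theta|J|}{256\lambda^2k}
\ge2\rho|J|.
\]

\emph{Part 3.} If $|L|>N^{1-\delta}$, the right side is at least $k$. Otherwise, Part~1 and~\eqref{e:small} give
\[
\rho|J|\le R(|L|)\,\mu^-(B)\le(|L|/N)^c\,\Phi\le(|L|/N)^c\,k\rho ,
\]
as required.\qed
\end{proof}

\subsubsection{Count Neighbors.}

The set $B$ has little negative mass, so the sets $S_i$ with $i\in K^\circ$ must overlap heavily inside it.

\begin{lemma}\label{l:clusters}
There is a level $\gamma_1$ and there are disjoint subsets of $K^\circ$, called \emph{clusters}, with the following properties. Each cluster has size $D_1=\lceil mN^c/\gamma_1\rceil$ and is contained in a list of the form $\Gamma_{\gamma_1}(i)$. Together the clusters contain at least $k/(4\lambda)$ variables.
\end{lemma}

\begin{proof}
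For $i\in K^\circ$, inequalities~\eqref{e:bal} and~\eqref{e:small} give $\mu^-(S_i\cap B)\ge p/8-\rho\ge p/16$. Also $\mu^-(B)\le u/(\lambda^7R)$. For any $J\subseteq K^\circ$ with $|J|\ge k/4$, the Cauchy--Schwarz inequality yields
\[
\sum_{i,j\in J}\mu(S_i\cap S_j)
\ge\int_BZ_{Q,J}^2\,d\mu^-
\ge\frac{(|J|p/16)^2}{\mu^-(B)}
\ge|J|\cdot3\lambda pmR .
\]
Fix $i\in J$ for which the sum over $j$ is at least $3\lambda pmR$. Terms of size at most $2^{-\lambda}p$ contribute at most $p/n^3\le pmR$. Every other term lies in $(\gamma p,2\gamma p]$ for some level $\gamma$. So some level satisfies $|\Gamma_\gamma(i)\cap J|\ge mR/\gamma\ge mN^c/\gamma$.

Start with $J=K^\circ$, and repeatedly remove $\lceil mN^c/\gamma\rceil$ such neighbors until fewer than $k/4$ variables remain. At least $k/4$ variables are removed. Take $\gamma_1$ to be the level that accounts for the most of them.\qed
\end{proof}

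\subsubsection{Take Neighbors' Neighbors.}

Write $X\lesssim Y$ if $X\le N^{2\delta}Y$. Since $N>n^\delta$, any fixed power of $\lambda$ is at most $N^\delta$ for large $n$. Recall that $A_{h-1}$ and $u/(k\rho)$ are bounded by fixed powers of $\lambda$.

\begin{lemma}\label{l:second}
There are a level $\gamma_2$ and a list $L_3$ with the following properties. Let $\Delta_1$ and $\Delta_2$ be the maximum degrees of $G_{\gamma_1}$ and $G_{\gamma_2}$. Let $D_2=N^c/(m\gamma_2)$ and $D_3=|K^\circ\cap L_3|$. Then
\begin{align}
D_2&\lesssim k\,(\Delta_2/N)^c,\label{e:s1}\\
D_1\,(N/\Delta_1)^c&\lesssim D_3,\label{e:s2}\\
N^cD_1^2/\Delta_1&\lesssim D_3,\label{e:s3}\\
|L_3|&\lesssim D_3\,\frac{\Delta_1\Delta_2}{D_1D_2}.\label{e:s4}
\end{align}
\end{lemma}

\begin{proof}
Let $F=\min\{2\Delta_1/D_1,R(\Delta_1)\}$ if $\Delta_1\le N^{1-\delta}$, and let $F=2\Delta_1/D_1$ otherwise. By Lemma~\ref{l:list}, every subset $J$ of a cluster with $|J|\ge D_1/2$ satisfies $\Psi(J,F)\ge\rho|J|$.

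\emph{Weights on incidences.} For each cluster $C$, form a network with the following arcs:
\begin{itemize}
\item from the source to each $i\in C$, with capacity $\rho$;
\item from each $i\in C$ to each $x\in S_i\cap B$, with capacity $\mu^-(x)$;
\item from each $x\in B$ to the sink, with capacity $F\mu^-(x)$.
\end{itemize}
A cut whose source side meets $C$ in $J$ has capacity at least $\rho(D_1-|J|)+\Psi(J,F)\ge\rho D_1/2$. Take a maximum flow, and write the flow from $i$ to $x$ as $\sigma(i,x)\mu^-(x)$ with $0\le\sigma(i,x)\le1$. Set $\sigma(i,x)=0$ wherever there is no flow.

Doing this for all clusters gives total flow at least $k\rho/(8\lambda)$. Let $W(x)=\sum_i\sigma(i,x)$. Points with $W(x)<R$ carry flow at most $R\mu^-(B)\le4k\rho/\lambda^2$.

\emph{Weights on pairs.} Define
\[
\pi(i,j)=\sum_{x:\,W(x)\ge R}\mu^-(x)\,\frac{\sigma(i,x)\,\sigma(j,x)}{W(x)}.
\]
These weights are supported on $K^\circ\times K^\circ$, and their sum is at least $k\rho/(8\lambda)-4k\rho/\lambda^2$. For all $i,j$ and every cluster $C$,
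\begin{equation}\label{e:pi}
\pi(i,j)\le\frac{\mu(S_i\cap S_j)}R,
\qquad
\sum_{i\in C}\pi(i,j)\le\rho\,\min\{1,F/R\}.
\end{equation}
The second inequality holds because $\sum_{i\in C}\sigma(i,x)\le\min\{W(x),F\}$ and at most $\rho$ units of flow leave $j$.

Pairs with $\mu(S_i\cap S_j)\le2^{-\lambda}p$ have total weight at most $p/n^2\le k\rho/\lambda^2$. Hence there is a level $\gamma_2$ such that the pairs with $\mu(S_i\cap S_j)\in(\gamma_2p,2\gamma_2p]$ have total weight at least $k\rho/(16\lambda^2)$. Keep only these pairs.

Each kept pair is an edge of $G_{\gamma_2}$ and has weight at most $2\gamma_2p/R$. So some list $\Gamma_{\gamma_2}(i)$ contains at least $\rho R/(32\lambda^2\gamma_2p)$ members of $K^\circ$. Since
\begin{equation}\label{e:D2}
\frac{\rho R}{\gamma_2p}=\frac{k\rho}u\cdot\frac R{m\gamma_2}\ge\frac{k\rho}u\,D_2,
\end{equation}
Part~3 of Lemma~\ref{l:list} gives~\eqref{e:s1}.

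\emph{The list.} Group the kept pairs $(i,j)$ by $j$ and by the cluster $C$ containing $i$. A group of positive weight has $1\le|\Gamma_{\gamma_2}(j)\cap C|\le n$. So for some power of two $t\in[n]$, the groups with $t\le|\Gamma_{\gamma_2}(j)\cap C|<2t$ have total weight at least $k\rho/(16\lambda^3)$. There are at most $k/D_1$ clusters, so one cluster $C$ accounts for at least $D_1\rho/(16\lambda^3)$ of this weight. Let $\Gamma_{\gamma_1}(i_0)$ be a list containing $C$, and put
\[
L_3=\{j\in V_Q:|\Gamma_{\gamma_2}(j)\cap\Gamma_{\gamma_1}(i_0)|\ge t\}.
\]

Each chosen group $(j,C)$ has $j\in K^\circ\cap L_3$. By~\eqref{e:pi}, its weight is at most $\min\{4t\gamma_2p/R,\ \rho,\ \rho F/R\}$. Therefore
\begin{equation}\label{e:D3}
D_3\ge\frac{D_1}{16\lambda^3}\,\max\Bigl\{\frac{\rho R}{4t\gamma_2p},\ 1,\ \frac RF\Bigr\}.
\end{equation}

If $\Delta_1\le N^{1-\delta}$, then $R/F\ge(N/\Delta_1)^c$. Otherwise $1\ge N^{-\delta}(N/\Delta_1)^c$. This proves~\eqref{e:s2}. In both cases $R/F\ge N^cD_1/(2\Delta_1)$, which proves~\eqref{e:s3}.

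Finally, counting the edges of $G_{\gamma_2}$ at the vertices of $\Gamma_{\gamma_1}(i_0)$ gives $t|L_3|\le\Delta_1\Delta_2$. By~\eqref{e:D2} and~\eqref{e:D3}, we have $D_1D_2/t\lesssim D_3$. Together these prove~\eqref{e:s4}.\qed
\end{proof}

\subsection*{Proof of Proposition~\ref{p:main}}

\begin{proof}
We show that the bounds obtained so far are inconsistent. Define exponents by
\[
k=N^s,\qquad m=N^z,\qquad D_\ell=kN^{-a_\ell}\ \ (\ell=1,2,3),\qquad \Delta_\ell=N^{1-e_\ell}\ \ (\ell=1,2).
\]
Note that $a_3\ge0$. Each inequality between exponents below holds up to an additive $O(\delta)$, with an absolute implied constant.

We have $w=8\lambda Np/u\lesssim N^{1+z-s}$. The definitions of $D_1$ and $D_2$ give
\[
1/\gamma_1\le N^{s-a_1-z-c},\qquad 1/\gamma_2=N^{s-a_2+z-c}.
\]
Apply both bounds of~\eqref{e:deg} at level $\gamma_1$, and the second bound at level $\gamma_2$:
\begin{align}
e_1&\ge3c+2a_1+z-s,\label{e:x1}\\
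(1-c)e_1&\ge c+a_1,\label{e:x2}\\
(1-c)e_2&\ge c-2z+a_2.\label{e:x3}
\end{align}
Inequalities~\eqref{e:s1}, \eqref{e:s2} and~\eqref{e:s3} become
\begin{align}
a_2&\ge ce_2,\label{e:k1}\\
a_1&\ge a_3+ce_1,\label{e:k2}\\
a_3&\le1-c-s+2a_1-e_1.\label{e:k3}
\end{align}
Part~3 of Lemma~\ref{l:list} for $L_3$, combined with~\eqref{e:s4}, gives
\begin{equation}\label{e:k4}
(1-c)a_3\ge c\,\bigl[(e_1-a_1+s-1)+(e_2-a_2)\bigr].
\end{equation}

From~\eqref{e:x1} and~\eqref{e:k3} we obtain
\begin{equation}\label{e:quarter}
a_3+z\le1-4c,
\end{equation}
which is the geometric-mean bound of the outline.

Next we bound the two summands in~\eqref{e:k4}. Inequalities~\eqref{e:x2} and~\eqref{e:k2} give $(1-2c)a_1\ge(1-c)a_3+c^2$. So, by~\eqref{e:x1},
\[
(1-2c)(e_1-a_1+s-1)\ge(1-2c)(3c-1+z)+(1-c)a_3+c^2 .
\]
Inequalities~\eqref{e:x3} and~\eqref{e:k1} give $(1-2c)e_2\ge c-2z$. By~\eqref{e:x3} we also have $e_2-a_2\ge c-2z+ce_2$, so
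\[
(1-2c)(e_2-a_2)\ge(1-c)(c-2z).
\]
The right sides of the last two displays add up to $6c-1-6c^2+(1-c)a_3-z$. Multiplying~\eqref{e:k4} by $1-2c$ and substituting, we get
\[
(1-c)(1-3c)\,a_3+cz\ge c\,(6c-1-6c^2).
\]

Now $(1-c)(1-3c)=c+(3c^2-5c+1)<c$ and $a_3\ge0$. Hence $a_3+z\ge6c-1-6c^2$. Comparing this with~\eqref{e:quarter} and restoring the error term gives
\[
2(3c^2-5c+1)\ge-O(\delta).
\]
The left side is a negative constant depending only on $c$, so this fails for sufficiently small $\delta$. The contradiction completes the induction.\qed
\end{proof}

\subsection*{Proof of Theorem~\ref{t:main}}

\begin{proof}
We achieve ratio $n^{c+2\delta}$. This suffices, because $c$ can be taken arbitrarily close to $c^*$ and $\delta$ arbitrarily small.

Let $h$ be the height of $P_0$, and let $\tau$ be the largest power of two not exceeding $\varepsilon/(3n^{h+2})$. Draw a sample of $M$ examples, with $M$ chosen below. Put $\omega(r)=\min\{1,\max\{0,1-r\}\}$. Start with the function $f\equiv0$ on $\{0,1\}^n$, and repeat the following.
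\begin{enumerate}
\item Give each example $(x,y)$ of the sample mass $\omega(yf(x))/M$. This defines $\mu^+$ and $\mu^-$.
\item Compute $\cT(P_0)$. If its members and the whole cube are all balanced, output $g=\mathrm{sign}(f)$, with $\mathrm{sign}(0)=1$.
\item Otherwise, take an unbalanced set $T$ among them, and add $\tau\cdot\mathrm{sign}(\mu^+(T)-\mu^-(T))\cdot1_T$ to $f$.
\end{enumerate}

\emph{Running time.} Let $\varphi(r)=\int_r^\infty\omega$. This function is nonnegative, and its derivative $-\omega$ is $1$-Lipschitz. So each update lowers the sample average of $\varphi(yf(x))$ by at least
\[
\tau\,|\mu^+(T)-\mu^-(T)|-\tau^2/2\ge\tau^2/2 .
\]
The average starts at $1/2$, so there are at most $\tau^{-2}$ updates. All masses are multiples of $\tau/M$. The running time is therefore $poly(n,M,1/\varepsilon)$.

\emph{Error on the sample.} Let $K$ be the set of variables of the best disjunction, and let $\widehat e$ be its error on the sample. Consider the final measure $\mu$. Every example misclassified by $g$ has $yf(x)\le0$, and so has mass $1/M$. Since the cube is balanced, the sample error of $g$ is at most
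\[
\mu(\{0,1\}^n)\le2\mu^+(\{0,1\}^n)+\tau\le2U_{P_0}(K)+2\widehat e+\tau .
\]
The negative mass covered by $K$ is at most $\widehat e$, so $\Phi_{P_0}(K,R(n))\le n^{c+\delta}\,\widehat e$. By Proposition~\ref{p:main}, the sample error of $g$ is at most
\[
2A_h\bigl(n^{c+\delta}\,\widehat e+n^{h+1}\tau\bigr)+2\widehat e+\tau
\le n^{c+2\delta}\,\widehat e+\varepsilon/3 .
\]

\emph{True error.} The output is the sign of a signed sum of at most $\tau^{-2}$ circuits of size $n^{O(1)}$. It thus belongs to a class of $2^{\tau^{-2}n^{O(1)}}$ functions that is fixed before the sample is drawn and does not depend on $M$.

By Hoeffding's inequality and a union bound, we can choose $M=poly(n,1/\varepsilon)$ so that the following holds with probability $0.99$. For every function in this class, and for the best disjunction, the sample error and the true error differ by at most $\varepsilon/(3n)$. In that event,
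\[
\err(g)\le n^{c+2\delta}\Bigl(\OPT+\frac\varepsilon{3n}\Bigr)+\frac{2\varepsilon}3
\le n^{c+2\delta}\,\OPT+\varepsilon ,
\]
which proves the theorem.\qed
\end{proof}

\section{Separation from Proper Learning}

In \textsc{Red-Blue Set Cover} we are given $n$ subsets of a universe of red and blue elements. We must choose sets that cover all the blue elements and as few red elements as possible. We use the following lower bound. Its instances come from \textsc{Min $k$-Union} by a randomized reduction, and they have at most $n$ blue elements.

\begin{theorem}[\cite{CMV}]\label{t:cmv}
Under the Hypergraph Dense-vs-Random Conjecture, for every constant $\beta>0$, no polynomial-time algorithm approximates \textsc{Red-Blue Set Cover} with $n$ sets and $b$ blue elements to a factor better than $O(n^{1/4-\beta}/\log^2b)$.
\end{theorem}

\subsection*{Proof of Corollary~\ref{c:sep}}

\begin{proof}
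The first claim is Theorem~\ref{t:main}. For the second, we use the standard correspondence between the two problems (see~\cite{ABS,CMV}). Suppose an efficient proper learner has ratio $\alpha=O(n^c)$ with $c<1/4$. We may assume $1\le\alpha\le n$.

Take a \textsc{Red-Blue Set Cover} instance with $n$ sets, $r$ red elements and optimum $r^*$. Represent each element by its incidence vector in $\{0,1\}^n$, and let $W=(n+1)(r+1)$. Form the following weighted examples:
\begin{itemize}
\item each red element is a negative example of weight $1$;
\item each blue element is a positive example of weight $W$;
\item the zero vector is a negative example of weight $W$.
\end{itemize}

Let $Y$ be the total weight, and run the learner on the normalized distribution with $\varepsilon=1/(2Y)$. With probability $0.99$, it returns a disjunction whose mistakes weigh at most $\alpha r^*+1/2<W$. This disjunction rejects the zero vector, so it has no negated literals. It also accepts every blue element.

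Its variables therefore form a feasible cover. The number of red elements covered is an integer that is at most $\alpha r^*+1/2$, and hence at most $2\alpha r^*$. This contradicts Theorem~\ref{t:cmv}.\qed
\end{proof}

\end{document}
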